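\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{mthm}{Theorem}
\newtheorem{mpro}{Proposition}
\newtheorem{mrem}{Remark}
\newtheorem{lem}{Lemma}[section]
\newcommand{\qed}{\hfill$\Box$\medskip}
\begin{document}

\title{Super Polyharmonic Property on Riemannian Manifolds and a Sharp Volume Criterion for Higher Order Inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $M$ be a complete Riemannian manifold, and let $V(r)$ be the volume of the ball of radius $r$ about a fixed point. For all $m\ge2$ and $p>1$, we prove that
$$(-\Delta)^m u\ge |u|^p \quad\mbox{on } M$$
has only the zero solution whenever
$$\int_1^\infty \frac{r^{2mp-1}}{V(r)^{p-1}}\,dr=\infty .$$
This condition is sharp. Nothing is assumed about the curvature of $M$, the growth of $u$, or the signs of its iterated Laplacians.

The main step is to determine the manifolds on which all nonzero solutions, for all $m$ and $p$, satisfy
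$$(-\Delta)^j u>0,\qquad j=0,1,\dots,m-1 .$$
They are exactly those on which the second order Keller--Osserman theorem is true, and they include all complete manifolds with $\log V(r)=O(r^2)$.

On these manifolds we also show that the differential equation is equivalent to an integral equation. For the integral inequality, the volume criterion is proved in every real order greater than two.
\end{abstract}

\section{Introduction}

Let $M$ be a complete Riemannian manifold with measure $\mu$, let $B_r$ be the geodesic ball of radius $r$ about a fixed point, and put $V(r)=\mu(B_r)$. Grigor'yan and Sun \cite{GS} showed that, for $p>1$, the inequality
\begin{equation}
-\Delta u\ge u^p \label{second}
\end{equation}
has no positive solution if $V(r)\le Cr^{2p/(p-1)}(\log r)^{1/(p-1)}$ for large $r$. The volume is the only geometric datum in their theorem. Grigor'yan, Sun and Verbitsky \cite{GSV} then conjectured that the right hypothesis is the case $s=1$ of
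\begin{equation}
\int_1^\infty \frac{r^{2sp-1}}{V(r)^{p-1}}\,dr=\infty . \label{vol}
\end{equation}
Integral criteria of this kind have recently been obtained for
\smallskip

(i) inequality (\ref{second}) and the Lane--Emden system on weighted graphs, by Gu, Hao, Huang and Sun (see \cite{GHHS} and the references there);

(ii) second order semilinear and quasilinear inequalities on complete manifolds, by Qin and Sun \cite{QS};

(iii) the inequality $(-\Delta)^su\ge u^p$ with $0<s<1$ on complete manifolds, under condition (\ref{vol}), by Cheng \cite{Ch}.
\smallskip

All these operators have order at most two. The subject of this paper is
\begin{equation}
(-\Delta)^m u\ge |u|^p \quad\mbox{on } M, \label{main}
\end{equation}
where $m\ge2$ is an integer and $p>1$. In $\mathbb R^n$ it has nonzero solutions exactly when $p(n-2m)>n$; see \cite{MP}, \cite{CDM}. The test function proof of nonexistence differentiates a cutoff $2m$ times, which cannot be done with volume information alone. On manifolds, Sun and Zheng \cite{SZ} treated $m=2$ under hypotheses on both the volume and the Green function. Does the volume by itself give a Liouville theorem for (\ref{main})? If so, what is the best condition? To our knowledge, both questions were open for every $m\ge2$.

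To use potential theory, one first needs the \emph{super polyharmonic property}
\begin{equation}
u_j:=(-\Delta)^ju>0,\qquad j=0,1,\dots,m-1. \label{sp}
\end{equation}
In $\mathbb R^n$ it is derived from spherical averages, which commute with $\Delta$. A general manifold has no such averages. Even for $m=2$ and nonnegative Ricci curvature, the recent classification theorem of Li, Wu and Zhou \cite{LWZ} either assumes $\Delta u\le0$ or deduces it from further conditions on $u$.

Our first theorem identifies the manifolds on which (\ref{sp}) holds. We say that $M$ has the \emph{Keller--Osserman property} if, for every $q>1$, the only locally Lipschitz function $w\ge0$ satisfying
\begin{equation}
\Delta w\ge w^q \quad\mbox{weakly on } M \label{KO}
\end{equation}
is $w\equiv0$. After multiplying $w$ by a constant, the same is then true of $\Delta w\ge cw^q$ with $c>0$.

\begin{mthm}\label{T1}
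For a Riemannian manifold $M$, complete or not, the following are equivalent.

(a) $M$ has the Keller--Osserman property.

(b) For all $m\ge2$ and $p>1$, every solution $u\not\equiv0$ of (\ref{main}) satisfies (\ref{sp}).

(c) For all $p>1$, every positive solution of $\Delta^2u\ge u^p$ is superharmonic.

\noindent If they hold, then every solution of (\ref{main}) satisfies
\begin{equation}
u_j\ge c\,u_{j-1}^{\,1+\frac1{a+j-1}},\qquad j=1,\dots,m-1, \label{point}
\end{equation}
where $a=m/(p-1)$ and $c=c(m,p)>0$.
\end{mthm}

\begin{mthm}\label{T2}
A complete manifold has the Keller--Osserman property if
\begin{equation}
\int_1^\infty\frac{r\,dr}{\log(e+V(r))}=\infty . \label{grig}
\end{equation}
\end{mthm}

\begin{mrem}
Condition (\ref{grig}) is Grigor'yan's test for stochastic completeness \cite[Chapter 11]{G}, and Theorem \ref{T2} is proved by his method. When $\liminf r^{-2}\log V(r)<\infty$, the conclusion is known from Pigola, Rigoli and Setti \cite{PRS}.

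Some such restriction is needed for (\ref{sp}). For each $\varepsilon>0$ there is a complete, stochastically incomplete manifold with $\log V(r)\sim r^{2+\varepsilon}$ \cite{G}. It carries a function $0<u\le1$ with $\Delta u=u$. This function solves (\ref{main}) for all even $m$ and violates (\ref{sp}).
\end{mrem}

For $M=\mathbb R^n$, these two theorems recover the following result of Chen and Li \cite{CL}, which for equations goes back to Lin \cite{Lin} and to Wei and Xu \cite{WX}.

\begin{mpro}
Positive solutions of $(-\Delta)^mu\ge u^p$ in $\mathbb R^n$, $p>1$, satisfy (\ref{sp}).
\end{mpro}

For $\Delta^2u=u^p$ in $\mathbb R^n$, estimate (\ref{point}) is, up to the constant, an inequality of Souplet \cite{So}.

As in \cite{CL}, the super polyharmonic property leads to an integral equation. Let $P_t$ be the minimal heat semigroup of $M$. For $s>0$ and measurable $f\ge0$, put
$$G^sf=\frac1{\Gamma(s)}\int_0^\infty t^{s-1}P_tf\,dt\in[0,\infty].$$
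In $\mathbb R^n$ with $n>2s$, this is the Riesz potential of order $2s$.

\begin{mthm}\label{T3}
Let $M$ have the Keller--Osserman property. Then every solution of (\ref{main}) satisfies $u=G^m\big((-\Delta)^mu\big)$. The solutions of $(-\Delta)^mu=|u|^p$ are exactly the continuous nonnegative solutions of $u=G^m(u^p)$.
\end{mthm}

For the integral inequality, the order need not be an even integer.

\begin{mthm}\label{T4}
Let $M$ be complete, let $s>1$ and $p>1$ be real, and assume (\ref{vol}). If $u:M\to[0,\infty)$ is measurable and
\begin{equation}
u\ge G^s(u^p)\quad\mbox{a.e.}, \label{int}
\end{equation}
then $u=0$ a.e.
\end{mthm}

The next two theorems answer the questions raised above.

\begin{mthm}\label{T5}
Let $M$ be complete, $m\ge2$ and $p>1$. If
$$\int_1^\infty \frac{r^{2mp-1}}{V(r)^{p-1}}\,dr=\infty,$$
then $u\equiv0$ is the only solution of (\ref{main}). This holds, in particular, if $V(r)\le Cr^{2mp/(p-1)}(\log r)^{1/(p-1)}$ for large $r$.
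\end{mthm}

\begin{mthm}\label{T6}
Let $s>1$ and $p>1$.

(a) If $M$ is complete, ${\rm Ric}\ge0$, and the integral in (\ref{vol}) converges, then (\ref{int}) has a positive solution. If $s=m$ is an integer, so does (\ref{main}).

(b) Let $v$ be any positive nondecreasing function on $[1,\infty)$ with $\int_1^\infty r^{2sp-1}v^{1-p}\,dr<\infty$. In every dimension $n>2sp/(p-1)$ there is a manifold as in (a) with $V(r)\le Cv(r)$ for $r\ge1$.
\end{mthm}

\begin{mrem}
If $-\Delta u\ge0$ is assumed, the case $m=2$ becomes a Lane--Emden system with one exponent equal to $1$, and our condition agrees with the one found for graphs in \cite{GHHS}. Theorem \ref{T5} itself is false on graphs. On $\mathbb Z$, the recursion $\Delta w=w^q$ with $w(0)=w(1)=1$ defines a positive function, and convexity gives $\Delta^2w\ge qw^{q-1}\Delta w\ge w^{2q-1}$.
\end{mrem}

The proof of Theorem \ref{T1} is built on the idea of Chen and Li. They show that a wrong sign of $u_{m-1}$ forces the signs of the averaged $u_j$ to alternate. They then rescale and iterate until the solution blows up. We carry out both steps without averaging. At each point, the alternating pattern is measured by the polynomial
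$$z(\kappa)=-u_{m-1}+\kappa u_{m-2}-\kappa^2u_{m-3}+\cdots,$$
and the iteration runs over a geometric sequence of scales $\kappa$. The sum over these scales is a single solution of $\Delta w\ge cw^q$.

Theorem \ref{T1} is proved in Section 2, Theorem \ref{T2} in Section 3, and Theorem \ref{T3} in Section 4. Section 5 contains the proofs of Theorems \ref{T4} and \ref{T5}, and Section 6 that of Theorem \ref{T6}.
\medskip

All manifolds are smooth, connected and without boundary. Solutions of (\ref{main}) are of class $C^{2m}$. We write $p'=p/(p-1)$ and $t_+=\max\{t,0\}$. The notation $f\asymp g$ means that $f/g$ lies between two positive constants.

\section{Super Polyharmonic Property on Manifolds}

We begin with a fact about polynomials. Let $m\ge1$. On real polynomials $P(t)=\sum_{i=0}^{m-1}c_it^i$, the expression $\|P\|=\sum_{i=1}^m|P(i)|$ is a norm. Hence there is $C_0=C_0(m)\ge1$ with $\sum|c_i|\le C_0\|P\|$. Put
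$$\tau=\frac1{4mC_0},\qquad \theta=\frac1{8m^2C_0}.$$

\begin{lem}\label{poly}
Let $z(\kappa)=\sum_{i=0}^{m-1}z_i\kappa^i$ be a real polynomial, and define
\begin{equation}
N(\kappa)=z(\tau\kappa)+\frac1{2m}\sum_{i=1}^m|z(i\kappa)|,\qquad\kappa>0. \label{N}
\end{equation}
Then
\begin{equation}
N(\kappa)\ge z_0+\tau\sum_{i=0}^{m-1}|z_i|\kappa^i \label{N1}
\end{equation}
and
\begin{equation}
N(\theta\kappa)_+\le2N(\kappa)_+ . \label{N2}
\end{equation}
\end{lem}

{\bf Proof.} Let $P(t)=z(t\kappa)$. For $0\le t\le1$ we have $|P(t)-z_0|\le C_0t\|P\|$. Taking $t=\tau$ gives
\begin{equation}
N(\kappa)\ge z_0+\frac1{4m}\|P\|, \label{N3}
\end{equation}
which implies (\ref{N1}). Taking $t=\tau\theta$ and $t=i\theta$ gives
$$N(\theta\kappa)\le z_0+\frac12|z_0|+mC_0\theta\|P\|=z_0+\frac12|z_0|+\frac1{8m}\|P\| .$$
By (\ref{N3}), the right side is at most $\frac12N(\kappa)$ if $z_0\le0$, and at most $\frac32N(\kappa)$ if $z_0>0$. \qed

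{\bf Proof of Theorem \ref{T1}.} It is clear that (b) implies (c).
\medskip

{\bf\emph{Part I.}} Assume (a), and let $u$ solve (\ref{main}). In this part we allow $m=1$. Put
$$\gamma=mp'-1=a+m-1 .$$
We shall prove that
\begin{equation}
u_{m-1}\ge0\quad\mbox{and}\quad u_{m-1}\ge c\,|u_{m-1-i}|^{\gamma/(\gamma-i)},\quad 1\le i\le m-1, \label{top}
\end{equation}
with $c=c(m,p)>0$.
\medskip

\emph{Step 1. A linear inequality at each scale.}
Write $f=(-\Delta)^mu\ge|u|^p$ and
$$z(\kappa)=-\sum_{i=0}^{m-1}(-\kappa)^iu_{m-1-i}\in C^2(M).$$
The sum defining $\Delta z-\kappa z$ telescopes:
\begin{equation}
\Delta z(\kappa)=\kappa z(\kappa)+f-(-\kappa)^mu . \label{z}
\end{equation}
Since $f\ge0$, Kato's inequality gives, in the weak sense,
$$\Delta|z(\kappa)|\ge\kappa|z(\kappa)|-f-\kappa^m|u| .$$
Define $N(\kappa)$ at each point of $M$ by (\ref{N}). It is a locally Lipschitz function. Apply (\ref{z}) at $\tau\kappa$ and the last inequality at $\kappa,2\kappa,\dots,m\kappa$. As $\tau\le1$, we obtain
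$$\Delta N(\kappa)\ge\tau\kappa N(\kappa)+\frac12f-2(m\kappa)^m|u| .$$
By Young's inequality there is $K=K(m,p)>0$ such that
$$2(m\kappa)^m|u|\le\frac12|u|^p+\tau K\kappa^{\gamma+1}.$$
Thus $N(\kappa)-K\kappa^\gamma$ is a weak subsolution of $\Delta Z=\tau\kappa Z$. The same is then true of its positive part.

Fix any $\kappa_0>0$. For $k\ge0$, set
$$\kappa_k=\theta^{-k}\kappa_0,\qquad b_k=K\kappa_k^\gamma,\qquad Z_k=\big(N(\kappa_k)-b_k\big)_+ .$$
We have shown that $\Delta Z_k\ge\tau\kappa_kZ_k$.
\medskip

\emph{Step 2. Summation over the scales.}
On a compact set, $N(\kappa)=O(\kappa^{m-1})$ as $\kappa\to\infty$, whereas $\gamma>m-1$. So only finitely many $Z_k$ are nonzero there. The function
$$\Phi=\sum_{j=0}^\infty4^jZ_j$$
is therefore locally Lipschitz, and
\begin{equation}
\Delta\Phi\ge\tau\sum_{j=0}^\infty4^j\kappa_jZ_j . \label{Phi}
\end{equation}

We estimate the right side at a point where $\Phi>0$. Choose $k$ for which $8^kZ_k$ is largest at this point, and call that value $H$. Then $\Phi\le2H$.

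We claim that $Z_k<4b_{k+1}$. If not, (\ref{N2}) gives
$$Z_{k+1}\ge\frac12N(\kappa_k)-b_{k+1}\ge\frac12Z_k-\frac14Z_k=\frac14Z_k .$$
Then $8^{k+1}Z_{k+1}\ge2H$, against the choice of $k$.

The claim yields $H\le4b_1(8\theta^{-\gamma})^k$. Define $\varepsilon>0$ by $(8\theta^{-\gamma})^\varepsilon=4$, so that $4^k\ge\big(H/(4b_1)\big)^\varepsilon$. Since $\theta^{-1}\ge8$,
$$\sum_{j=0}^\infty4^j\kappa_jZ_j\ \ge\ 4^k\kappa_0\,8^kZ_k\ \ge\ \kappa_0(4b_1)^{-\varepsilon}H^{1+\varepsilon}\ \ge\ \kappa_0(4b_1)^{-\varepsilon}\Big(\frac\Phi2\Big)^{1+\varepsilon}.$$
The constants here do not depend on the point. So (\ref{Phi}) gives $\Delta\Phi\ge c_1\Phi^{1+\varepsilon}$ on $M$ with $c_1>0$. By (a), $\Phi\equiv0$.
\medskip

\emph{Step 3. Proof of (\ref{top}).}
In particular $Z_0\equiv0$. As $\kappa_0$ was arbitrary, $N(\kappa)\le K\kappa^\gamma$ for all $\kappa>0$. By (\ref{N1}),
$$u_{m-1}\ge\tau\sum_{i=0}^{m-1}\kappa^i|u_{m-1-i}|-K\kappa^\gamma .$$
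Dropping the sum and letting $\kappa\to0$ shows that $u_{m-1}\ge0$. At a point where $u_{m-1-i}\ne0$, with $i\ge1$, choose $\kappa$ so that $2K\kappa^{\gamma-i}=\tau|u_{m-1-i}|$. This proves (\ref{top}).
\medskip

{\bf\emph{Part II.}} We now descend to the lower orders. If $m\ge2$, the case $i=m-1$ of (\ref{top}) reads
$$(-\Delta)^{m-1}u\ge c|u|^{\tilde p},\qquad\tilde p=1+\frac{m-1}a>1 .$$
So a positive multiple of $u$ solves (\ref{main}) with $(m-1,\tilde p)$ in place of $(m,p)$. The number $a$ is unchanged, because $(m-1)/(\tilde p-1)=a$. Repeating Part I down to order one, we find that $u_j\ge0$ for $0\le j\le m-1$. The case $i=1$ of (\ref{top}) at each order gives (\ref{point}).

In particular, $u$ is nonnegative and superharmonic. If $u\not\equiv0$, then $u>0$, and (\ref{point}) yields (\ref{sp}). Thus (a) implies (b).
\medskip

{\bf\emph{Part III.}} Finally, suppose that (a) fails, and let $w\not\equiv0$ be a nonnegative solution of (\ref{KO}). Then $M$ is not compact, as one sees by integrating (\ref{KO}). Exhaust $M$ by smooth relatively compact domains $\Omega_k$. By the method of sub- and supersolutions, there are functions $U_k\ge0$ with
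$$\Delta U_k=U_k^q\ \mbox{ in }\Omega_k,\qquad U_k=1+\max_{\overline\Omega_k}w\ \mbox{ on }\partial\Omega_k .$$
The comparison principle gives $U_k\ge w$.

On a small geodesic ball of radius $\rho$, with $r$ the distance to its center, the function $C(\rho^2-r^2)^{-2/(q-1)}$ is a supersolution for large $C$. Hence the $U_k$ are locally uniformly bounded. A subsequence converges to a solution $U\ge w$ of $\Delta U=U^q$ on $M$. By the strong maximum principle $U>0$, so $U$ is smooth. Now
$$\Delta^2U=qU^{2q-1}+q(q-1)U^{q-2}|\nabla U|^2\ge U^{2q-1},\qquad \Delta U>0 .$$
So (c) fails for $p=2q-1$. \qed

\begin{mrem}
The reduction of systems to one inequality in \cite[Section 4]{CL} applies here too. Assume (a), and suppose that $(-\Delta)^mv_i=f_i\ge0$ for $1\le i\le l$, with $\sum f_i\ge(\sum|v_i|)^p$. For $0<\varepsilon\le1$, the function $v=v_1+\varepsilon(v_2+\dots+v_l)$ satisfies $(-\Delta)^mv\ge\varepsilon|v|^p$. Letting $\varepsilon\to0$ gives $(-\Delta)^jv_1\ge0$ for $0\le j<m$, and likewise for the other components.
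\end{mrem}

\section{Volume Growth and the Keller--Osserman Property}

{\bf Proof of Theorem \ref{T2}.} Let $w\ge0$ satisfy (\ref{KO}), and let $d$ be the distance to the center of the balls $B_r$. Let $y\ge0$ be a number, $v=(w-y)_+$, and $\zeta$ a Lipschitz function with compact support. Testing (\ref{KO}) with $v\zeta^2$ gives
\begin{equation}
\int w^qv\zeta^2\le-\int|\nabla v|^2\zeta^2-2\int v\zeta\,\nabla v\cdot\nabla\zeta\le\int v^2|\nabla\zeta|^2 . \label{cacc}
\end{equation}

\emph{Step 1. An $L^2$ bound.}
Take $y=0$ and $\zeta=\eta^\alpha$, where $\alpha=(q+1)/(q-1)$ and $\eta=\min\{1,(2-d/R)_+\}$. By (\ref{cacc}) and H\"older's inequality, $\int w^{q+1}\eta^{2\alpha}\le C\int|\nabla\eta|^{2\alpha}$. Since $w^2\le1+w^{q+1}$, it follows that
\begin{equation}
\int_{B_R}w^2\le CV(2R),\qquad R\ge1 . \label{L2}
\end{equation}

\emph{Step 2. Comparison with an ordinary differential equation.}
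Let $y(t)=((q-1)t)^{-1/(q-1)}$, so that $y'=-y^q$. Put
$$v(x,t)=(w(x)-y(t))_+,\qquad I(R,t)=\int_{B_R}v(\cdot,t)^2 .$$
On each ball, $v$ vanishes for small $t>0$, and we set $v(\cdot,0)=0$. We have $v\,\partial_tv=y^qv\le w^qv$. So for a cutoff $\zeta$ depending on $t$, (\ref{cacc}) gives
\begin{equation}
\frac d{dt}\int v^2\zeta^2\le2\int v^2\big(|\nabla\zeta|^2+\zeta\,\partial_t\zeta\big). \label{dt}
\end{equation}

The rest follows Grigor'yan's proof of uniqueness for the heat equation \cite[Chapter 11]{G}. Let $0\le t'<t''$ and $\delta=t''-t'$. On $[t',t'']$ take $\zeta=\eta e^\xi$, where now
$$\eta=\min\{1,(4-2d/R)_+\},\qquad \xi=-\frac{(d-R)_+^2}{8(t''+\delta-t)} .$$
Since $2|\nabla\xi|^2+\partial_t\xi\le0$, the right side of (\ref{dt}) is at most $4\int v^2e^{2\xi}|\nabla\eta|^2$. On the support of $\nabla\eta$ we have $2\xi\le-R^2/(32\delta)$. Using $v\le w$ and (\ref{L2}), we get
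$$I(R,t'')\le I(2R,t')+\frac{C\delta}{R^2}\,e^{-R^2/(32\delta)}\,V(4R).$$
Consequently,
\begin{equation}
I(R,t'')\le I(2R,t')+\frac{C(t''-t')}{R^2}\quad\mbox{if}\quad t''-t'\le\delta(R):=\frac{R^2}{32\log(e+V(4R))}. \label{iter}
\end{equation}

Fix $t>0$ and $R\ge1$. By (\ref{grig}) and the monotonicity of $V$, $\sum_k\delta(2^kR)=\infty$. So there are times $t=t_0>t_1>\dots>t_l=0$ with $t_k-t_{k+1}\le\delta(2^kR)$. Applying (\ref{iter}) with the radii $2^kR$ and adding, we obtain $I(R,t)\le Ct/R^2$. Letting $R\to\infty$ gives $w\le y(t)$ on $M$. Letting $t\to\infty$ gives $w\equiv0$. \qed

\section{The Equivalence between the Differential and Integral Equations}

We use the following standard facts; see \cite{G}. The kernel of $P_t$ is positive and symmetric, and it dominates the Dirichlet heat kernel of every subdomain. On nonnegative functions, $G^sG^t=G^{s+t}$. If $M$ is not compact, $G=G^1$ is the increasing limit of the Dirichlet Green operators $G_{\Omega_k}$ of an exhaustion. If $F\ge0$ and $GF\in L^1_{loc}$, then $F\in L^1_{loc}$ and $-\Delta GF=F$ in the sense of distributions.

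We also use the identity
\begin{equation}
\Delta\big(h\,\chi(F/h)\big)=\chi'(F/h)\,\Delta F+h\,\chi''(F/h)\,|\nabla(F/h)|^2, \label{chain}
\end{equation}
valid for positive harmonic $h$. This substitution, with the function $\chi$ chosen below, is used by Grigor'yan and Verbitsky \cite{GV}.

\begin{lem}\label{harm}
Let $M$ have the Keller--Osserman property, and let $h\ge0$ be harmonic. If $-\Delta F\ge h^q$ for some $q>1$ and some nonnegative $F\in C^2(M)$, then $h\equiv0$.
\end{lem}

{\bf Proof.} Otherwise $h>0$. The function $\chi(t)=(1+(q-1)t)^{-1/(q-1)}$ is convex, and $\chi'=-\chi^q$. By (\ref{chain}), the positive function $w=h\chi(F/h)$ satisfies $\Delta w\ge w^q$, which is impossible. \qed

{\bf Proof of Theorem \ref{T3}.} We may assume $u\not\equiv0$. Then $M$ is not compact, and $u_0,\dots,u_m$ are positive by Theorem \ref{T1}. For $j\le m-1$, the functions $u_j-G_{\Omega_k}u_{j+1}$ are harmonic and nonnegative in $\Omega_k$, and they decrease with $k$. In the limit,
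$$u_j=Gu_{j+1}+h_j,\qquad h_j\ge0,\quad\Delta h_j=0 .$$
It suffices to show that every $h_j$ vanishes.

If $j\le m-2$, then (\ref{point}) gives $-\Delta u_j\ge cu_j^q\ge ch_j^q$ for some $q>1$. So $h_j\equiv0$ by Lemma \ref{harm}.

Suppose that $h=h_{m-1}$ is positive. We know that $u_{m-1}\ge h$, and that $u_{m-2}\le Cu_{m-1}^{1/q}$ for some $q>1$. With $\chi(t)=\sqrt t$, identity (\ref{chain}) gives
$$-\Delta\sqrt{h\,u_{m-2}}\ \ge\ \frac12\,h^{\frac12}\,u_{m-2}^{-\frac12}\,u_{m-1}\ \ge\ c\,h^{\frac12}u_{m-1}^{1-\frac1{2q}}\ \ge\ c\,h^{\frac32-\frac1{2q}} .$$
The last exponent exceeds $1$, which contradicts Lemma \ref{harm}. Hence $u=G^mu_m$.

Conversely, let $u\ge0$ be continuous with $u=G^m(u^p)$. Applying $-\Delta$ a total of $m$ times gives $(-\Delta)^mu=u^p$ in the sense of distributions. By elliptic regularity, $u\in C^{2m}$. \qed

\section{The Volume Criterion}

{\bf Proof of Theorem \ref{T4}.} Suppose that $u$ does not vanish a.e., and put $f=u^p$. The function $G^sf$ is positive and lower semicontinuous. So $f$ has a positive essential lower bound on each compact set. Since $G^s1=\infty$ on a compact manifold, $M$ is not compact.

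Fix $\psi\in C_0^\infty(B_1)$ with $\psi\ge0$ and $\int\psi=1$, and fix $\Lambda$ with $\psi\le\Lambda f$ a.e. Let $R>2$, and let $\Omega\supset\overline B_R$ be a smooth, connected, relatively compact domain. We shall bound $\int_2^Rr^{2sp-1}V^{1-p}\,dr$. The constants $C$ below depend only on $s$, $p$ and $\Lambda$.

Let $L$ be $-\Delta$ on $\Omega$ with the Dirichlet condition. Its negative powers have positive symmetric kernels, so they act on nonnegative measurable functions, and $L^{-s}f\le G^sf\le u$. Write
$$s-1=l\sigma,\qquad l\in\{1,2,\dots\},\quad 0<\sigma\le1,$$
and define
$$g=L^{-1}\psi,\qquad w_i=L^{-1-i\sigma}f\quad(0\le i\le l),\qquad W=\Big(\frac{w_0}{w_l}\Big)^{1/l},\qquad b=lp .$$
Each $w_i$ is positive. It is also finite a.e., since otherwise $w_l\equiv\infty$, whereas $w_l\le u$.
\medskip

\emph{Step 1.} We show that
\begin{equation}
\int_\Omega g^p\,W^{-b}\le C . \label{green}
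\end{equation}
This is a form of the necessary condition of \cite{GSV} for a second order inequality with a potential, here $-\Delta w_0\ge W^{-b}w_0^p$. We give a direct proof.

For large $j$, put $f_j=\min\{f,j\}$, $v=L^{-1}f_j+1/j$ and $h=g/v$. Then $\psi\le\Lambda f_j$, so $0\le h\le\Lambda$. Moreover $v,h\in C^1(\overline\Omega)$, and by Hopf's lemma $h$ is comparable to the distance to $\partial\Omega$. Hence $h^p$ and $h^{p-1}$ belong to $W_0^{1,1}(\Omega)$. Using $\nabla g=h\nabla v+v\nabla h$, we find
$$\int\psi h^{p-1}=(p-1)\int h^{p-2}\nabla h\cdot\nabla g\ \ge\ (p-1)\int h^{p-1}\nabla h\cdot\nabla v=\frac1{p'}\int f_jh^p .$$
By Fatou's lemma, $\int_\Omega f\,(g/w_0)^p\le p'\Lambda^{p-1}$. As $f\ge w_l^p$, this proves (\ref{green}).
\medskip

\emph{Step 2.} We show that $W$ satisfies the Hardy type inequality
\begin{equation}
\int_\Omega W\phi^2\le\Big(\int_\Omega\phi^2\Big)^{1-\sigma}\Big(\int_\Omega|\nabla\phi|^2\Big)^{\sigma},\qquad\phi\in H_0^1(\Omega). \label{hardy}
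\end{equation}
Let $1\le i\le l$ and $U=\min\{w_{i-1}/w_i,\,j\}$. Then $L^{-\sigma}(Uw_i)\le w_i$. Schur's test, with the positive function $U^{1/2}w_i$, shows that $U^{1/2}L^{-\sigma}U^{1/2}$ has norm at most $1$ on $L^2(\Omega)$. So $U^{1/2}L^{-\sigma/2}$ has norm at most $1$ too. Letting $j\to\infty$, we get
$$\int_\Omega\frac{w_{i-1}}{w_i}\,\phi^2\le\|L^{\sigma/2}\phi\|_2^2\le\|\phi\|_2^{2(1-\sigma)}\|\nabla\phi\|_2^{2\sigma}.$$
The second inequality comes from the spectral theorem and H\"older's inequality. Now $W$ is the geometric mean of the ratios $w_{i-1}/w_i$, so it is at most their arithmetic mean. This gives (\ref{hardy}).
\medskip

\emph{Step 3.} We estimate the level sets of $g$. For $k\in\mathbb Z$, put
$$t_k=2^{-k},\qquad D_k=\{g>t_k\},\qquad Y_k=t_k\,\mu(D_k),\qquad X_k=t_k^{p-1}Y_k^\beta,$$
where $\beta=1+b\sigma=1+p(s-1)$. We claim that
\begin{equation}
\sum_kX_k\le C . \label{X}
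\end{equation}
The sum is at least finite, since $D_k$ is empty for very negative $k$ and $\mu(\Omega)<\infty$.

Testing $-\Delta g=\psi$ with $\min\{g,t\}$ gives
\begin{equation}
\int_{\{g\le t\}}|\nabla g|^2\le t . \label{energy}
\end{equation}
The function $\phi=\min\{1,(g/t_{k+1}-1)_+\}$ equals $1$ on $D_k$ and vanishes outside $D_{k+1}$. Thus $\int\phi^2\le2Y_{k+1}/t_k$, and $\int|\nabla\phi|^2\le4/t_k$ by (\ref{energy}). So (\ref{hardy}) yields
$$\int_{D_k}W\le4\,t_k^{-1}\,Y_{k+1}^{1-\sigma}.$$
Put $J_k=t_k^p\int_{D_k}W^{-b}$. Since $\sum_{t_k<g}t_k^p\le2g^p$, (\ref{green}) gives $\sum J_k\le C$. By H\"older's inequality,
$$\mu(D_k)^{1+b}\le\Big(\int_{D_k}W\Big)^b\int_{D_k}W^{-b},$$
and therefore
$$t_k^{p-1}Y_k^{1+b}\le4^b\,Y_{k+1}^{(1-\sigma)b}J_k .$$
Let $\lambda=(1-\sigma)b/\beta$, so that $\beta(1+\lambda)=1+b$. Multiplying by $t_k^{(p-1)\lambda}$ gives $X_k^{1+\lambda}\le CX_{k+1}^\lambda J_k$. Hence
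$$\sum_kX_k\le C\Big(\sum_kX_k\Big)^{\frac\lambda{1+\lambda}}\Big(\sum_kJ_k\Big)^{\frac1{1+\lambda}},$$
and (\ref{X}) follows.
\medskip

\emph{Step 4.} We pass from level sets to balls. Let $2\le r\le R$ and $\eta=\min\{1,(2-2d/r)_+\}$, with $d$ as in Section 3. Then
$$1=\int\psi\eta=\int\nabla g\cdot\nabla\eta\le\frac2r\int_{B_r}|\nabla g| .$$
By (\ref{energy}) and the Cauchy--Schwarz inequality,
$$\int_{D_i\setminus D_{i-1}}|\nabla g|\le(2Y_i)^{1/2},\qquad\int_{B_r\setminus D_k}|\nabla g|\le\big(t_kV(r)\big)^{1/2}.$$
Put $R_k=4\sum_{i\le k}(2Y_i)^{1/2}$. These estimates give $r/2\le R_k/4+(t_kV(r))^{1/2}$ for every $k$. In particular,
\begin{equation}
V(r)\ge\frac{r^2}{16\,t_k}\qquad\mbox{whenever } R_k\le r . \label{lower}
\end{equation}

We have $R_k=0$ for very negative $k$, while (\ref{lower}) forces $R_k>r$ for large $k$. So each $r\in[2,R]$ lies in some interval $[R_k,R_{k+1})$, and there
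$$r^{2sp-1}V(r)^{1-p}\le(16\,t_k)^{p-1}r^{2\beta-1}.$$
Integrating and shifting the index, we obtain
$$\int_2^R\frac{r^{2sp-1}}{V(r)^{p-1}}\,dr\le C\sum_kt_k^{p-1}R_k^{2\beta}.$$
Finally, with $\nu=(p-1)/(2\beta)>0$,
$$t_k^\nu R_k=4\sqrt2\,\sum_{i\le k}2^{-\nu(k-i)}X_i^{1/(2\beta)} .$$
Young's convolution inequality in $\ell^{2\beta}$ and (\ref{X}) give $\sum t_k^{p-1}R_k^{2\beta}\le C$. Letting $R\to\infty$, we contradict (\ref{vol}). \qed

{\bf Proof of Theorem \ref{T5}.} There are radii $r_i\to\infty$ with $V(r_i)\le r_i^{2mp'+1}$, for otherwise the integrand would be at most $r^{-p}$ for large $r$. Hence
$$\int_1^{r_i}\frac{r\,dr}{\log(e+V(r))}\ge\frac{r_i^2-1}{2\log(e+V(r_i))}\to\infty .$$
By Theorem \ref{T2}, $M$ has the Keller--Osserman property. By Theorems \ref{T1} and \ref{T3}, a solution of (\ref{main}) is nonnegative and satisfies $u\ge G^m(u^p)$. By Theorem \ref{T4}, it vanishes. \qed

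\section{Sharpness of the Criterion}

{\bf Proof of Theorem \ref{T6}.}
\medskip

{\bf\emph{Part I.}} We prove (a). The construction is the higher order form of the one in \cite{GSV}.

Since the integral converges, $M$ is not compact. Let $n=\dim M$ and $V(x,r)=\mu(B(x,r))$. For $\lambda\ge1$, the Bishop--Gromov theorem gives $V(x,\lambda r)\le\lambda^nV(x,r)$. On a connected noncompact manifold, this implies the reverse bound $V(\lambda r)\ge c\lambda^\nu V(r)$ for some $\nu>0$. By Li and Yau \cite{LY}, the heat kernel is at most $CV(x,\sqrt t)^{-1}e^{-d(x,y)^2/(5t)}$.

For $f\ge0$, let $A(x,\rho)$ be the mean of $f$ over $B(x,\rho)$. Splitting $M$ into dyadic annuli about $x$ gives
$$P_tf(x)\le C\sum_{j\ge0}2^{jn}e^{-c4^j}A(x,2^j\sqrt t),$$
and so
\begin{equation}
G^sf(x)\le C\int_0^\infty\rho^{2s-1}A(x,\rho)\,d\rho . \label{LY}
\end{equation}

For $k\ge0$, put $V_k=V(2^k)$, $a_k=4^{sk}/V_k$ and $h_k=\sum_{j\ge k}a_j$. The hypothesis gives $\sum V_ka_k^p<\infty$. Since
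$$V_k^{1/p}h_k\le C\sum_{j\ge k}2^{-(j-k)\nu/p}\,V_j^{1/p}a_j,$$
Young's inequality yields
\begin{equation}
\sum_kV_kh_k^p<\infty . \label{sum}
\end{equation}
Also $h_k\asymp h_{k+1}$, because $a_k\le2^na_{k+1}$. Let $k(x)$ be the least $k\ge0$ with $x\in B_{2^k}$, and choose a smooth function $f$ with $f(x)\asymp h_{k(x)}^p$. By (\ref{sum}), $f\in L^1(M)$.

Fix $x$, and let $k=k(x)$. If $\rho\le2^{k-2}$, then $A(x,\rho)\le Ch_k^p\le C/V_k$. If $\rho>2^{k-2}$, then $B_\rho\subset B(x,5\rho)$, so $A(x,\rho)\le C/V(\rho)$. Therefore (\ref{LY}) gives
$$G^sf(x)\le Ca_k+C\int_{2^{k-2}}^\infty\frac{\rho^{2s-1}}{V(\rho)}\,d\rho\le Ch_k\le Cf(x)^{1/p}.$$
For small $\varepsilon>0$, the function $u=\varepsilon G^sf$ thus satisfies $u^p\le\varepsilon f$, and hence (\ref{int}). If $s=m$, then $(-\Delta)^mu=\varepsilon f$ in the sense of distributions. So $u$ is smooth and solves (\ref{main}).
\medskip

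{\bf\emph{Part II.}} We prove (b). Let $D=2sp'$ and
$$F(t)=\big(e^{Dt}/v(e^t)\big)^{p-1},\qquad t\ge0 .$$
The hypothesis says that $F$ is integrable. Since $v$ is nondecreasing, $F(t')\ge cF(t)$ whenever $0\le t-1\le t'\le t$. For $\delta>0$, put
$$E(t)=\int_0^\infty\frac{F(t')}{\cosh(\delta(t-t'))}\,dt' .$$
Then $E$ is smooth, positive and integrable, $|E'|\le\delta E$, and $E\ge cF$ on $[1,\infty)$.

Let $n>D$, so that $\lambda=(D-1)/(n-1)\in(0,1)$, and set
$$\chi(r)=r^{\lambda-1}E(\log r)^{-\frac1{(p-1)(n-1)}} .$$
For small $\delta$, the values of $r\chi'/\chi$ lie in a compact subinterval of $(-1,0)$. So $\chi$ decreases to $0$. Choose a smooth concave function $\varrho$ with $\varrho(r)=r$ near $0$ and $\varrho'=\chi$ for large $r$. Then $0<\varrho'\le1$, and $\varrho(r)\asymp r\chi(r)$ for large $r$.

The metric $dr^2+\varrho(r)^2g_{S^{n-1}}$ on $\mathbb R^n$ is complete. Its radial and tangential sectional curvatures, $-\varrho''/\varrho$ and $(1-\varrho'^2)/\varrho^2$, are nonnegative. For large $r$,
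$$V(r)\asymp r\varrho(r)^{n-1}\asymp r^DE(\log r)^{-\frac1{p-1}}\le Cv(r).$$
Moreover $r^{2sp-1}V(r)^{1-p}\asymp E(\log r)/r$, so the integral in (\ref{vol}) converges. \qed

\begin{thebibliography}{GHHS}

\bibitem[CDM]{CDM} G. Caristi, L. D'Ambrosio and E. Mitidieri, Representation formulae for solutions to some classes of higher order systems and related Liouville theorems, Milan J. Math. 76 (2008).

\bibitem[CL]{CL} W. Chen and C. Li, Super polyharmonic property of solutions for PDE systems and its applications, Commun. Pure Appl. Anal. 12 (2013).

\bibitem[Ch]{Ch} H. Cheng, Volume criteria for nonexistence of positive fractional Lane--Emden supersolutions, arXiv:2611.39714.

\bibitem[G]{G} A. Grigor'yan, \emph{Heat Kernel and Analysis on Manifolds}, AMS/IP Studies in Advanced Mathematics 47, 2009.

\bibitem[GS]{GS} A. Grigor'yan and Y. Sun, On nonnegative solutions of the inequality $\Delta u+u^\sigma\le0$ on Riemannian manifolds, Comm. Pure Appl. Math. 67 (2014).

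\bibitem[GSV]{GSV} A. Grigor'yan, Y. Sun and I. Verbitsky, Superlinear elliptic inequalities on manifolds, J. Funct. Anal. 278 (2020).

\bibitem[GV]{GV} A. Grigor'yan and I. Verbitsky, Pointwise estimates of solutions to semilinear elliptic equations and inequalities, J. Anal. Math. 137 (2019).

\bibitem[GHHS]{GHHS} Q. Gu, L. Hao, X. Huang and Y. Sun, A sharp integral criterion for the Lane--Emden system of inequalities on weighted graphs, arXiv:2608.01191.

\bibitem[LWZ]{LWZ} H. Li, T. Wu and X. Zhou, Classification of solutions to a critical fourth-order equation on complete non-compact manifolds, arXiv:2609.07657.

\bibitem[LY]{LY} P. Li and S.-T. Yau, On the parabolic kernel of the Schr\"odinger operator, Acta Math. 156 (1986).

\bibitem[Lin]{Lin} C.-S. Lin, A classification of solutions of a conformally invariant fourth order equation in $\mathbb R^n$, Comment. Math. Helv. 73 (1998).

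\bibitem[MP]{MP} E. Mitidieri and S. I. Pohozaev, A priori estimates and blow-up of solutions to nonlinear partial differential equations and inequalities, Proc. Steklov Inst. Math. 234 (2001).

\bibitem[PRS]{PRS} S. Pigola, M. Rigoli and A. G. Setti, Volume growth, ``a priori'' estimates, and geometric applications, Geom. Funct. Anal. 13 (2003).

\bibitem[QS]{QS} Y. Qin and Y. Sun, Integral volume criteria for semilinear and quasilinear Liouville theorems on complete manifolds, arXiv:2610.22803.

\bibitem[So]{So} Ph. Souplet, The proof of the Lane--Emden conjecture in four space dimensions, Adv. Math. 221 (2009).

\bibitem[SZ]{SZ} Y. Sun and Y. Zheng, On positive solutions of biharmonic elliptic inequalities on Riemannian manifolds, preprint.

\bibitem[WX]{WX} J. Wei and X. Xu, Classification of solutions of higher order conformally invariant equations, Math. Ann. 313 (1999).

\end{thebibliography}

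\end{document}
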